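# A short proof that $\tilde r(P_4,P_n)=\lceil 7n/5\rceil-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cyman, Dzido, Lapinskas and Lo conjectured that the online Ramsey number $\tilde r(P_4,P_{\ell+1})$ equals $\lceil(7\ell+2)/5\rceil$ for all $\ell\ge3$. Zhang and Zhang, and independently Bednarska-Bzdęga, proved this by long case analyses. We give a short, self-contained proof based on three moves and one weight function. It treats all $\ell\ge 3$ at once, with no division into residue classes and no computed base cases.

## 1. Introduction

In the online Ramsey game, Builder draws one edge per round on an infinite vertex set, and Painter immediately colours it red or blue. The *online Ramsey number* $\tilde r(G,H)$ is the least number of rounds within which Builder can force a red $G$ or a blue $H$. We write $P_n$ for the path on $n$ vertices.

**Theorem.** *For every $n\ge4$,*
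$$\tilde r(P_4,P_n)=n-1+\lceil 2n/5\rceil .$$
*Equivalently, $\tilde r(P_4,P_{\ell+1})=\lceil(7\ell+2)/5\rceil$ for every $\ell\ge3$.*

**Previous work.** Cyman, Dzido, Lapinskas and Lo [2] proved that $7n/5-1\le\tilde r(P_4,P_n)\le 7n/5+9$ and conjectured the Theorem. The values for $n\le9$ were found by Grytczuk, Kierstead and Prałat [3] and by Prałat [4], partly by computer. We know of two proofs of the conjecture.

- Zhang and Zhang [5] use seven types of structural units and eighteen coloured graphs. They treat $n\equiv0$ and $n\equiv2\pmod 5$ separately, reach the other residues through an extension lemma, and quote the values for $n\le8$.
- Bednarska-Bzdęga [1] uses an induction on "good graphs", which are defined by six conditions on four distinguished subgraphs. She describes the argument as "technically quite complicated". It covers $n\ge10$, and the smaller values are quoted.

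**What is new.** Our contribution is a much shorter proof of the upper bound, which relies on no earlier result. Builder starts with $n$ one-vertex blue paths and merges them. Any path that ends at an end of a red $P_3$ can be ignored until the end of the game (Lemma 1). This lets us describe the position by two integers. A weight depending only on these integers then gives the exact bound for every $n\ge4$.

Several ingredients come from the earlier papers. Both [1] and [5] count red edges separately and use the paths that we call links and strong pieces; in [1] these are the $(1,1)$-paths and $(2,0)$-paths. Growing a blue path until a red edge appears is used in [2, Section 4]. Joining an isolated red edge to both ends of a blue path is used in [5, Section 3]. For completeness, Section 4 reproduces the proof of the lower bound from [2].

## 2. Merging blue paths

Fix $n\ge4$. For the upper bound we may assume that Painter never completes a red $P_4$, since doing so loses at once. An edge $uv$ is therefore *forced* to be blue in each of two situations:

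- **(F1)** $u$ and $v$ lie, respectively, on two vertex-disjoint red edges;
- **(F2)** $u$ is an end of a red $P_3$ that does not contain $v$.

Builder maintains a family of vertex-disjoint blue paths, called *pieces*, with $n$ vertices in total. Initially there are $n$ one-vertex pieces. The vertex of a one-vertex piece counts as both of its ends. Builder only draws edges between ends of different pieces, and a blue edge merges the two pieces. He may also exchange a one-vertex piece for a previously unused vertex, which takes no round.

When one piece remains, it is a blue $P_n$, and exactly $n-1$ blue edges have been drawn. Define the *cost* of a sequence of rounds to be its number of red edges. **It suffices to reach one piece at total cost at most $\lceil2n/5\rceil$.**

A vertex is *marked* if it lies on a red edge, and *strong* if it is an end of a red $P_3$. A piece is

- *clean* if neither end is marked;
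- a *link* if both ends are marked;
- *strong* if at least one end is strong.

Each edge requested below is forced or has an unmarked endpoint, so it is not already red. It is not already blue either, because it joins different pieces.

**Lemma 1.** *A strong piece $P$ can be merged with any other piece $Q$ at cost $0$, possibly after exchanging a one-vertex piece.*

*Proof.* Let $uvw$ be a red path, where $u$ is an end of $P$. If $Q$ has one vertex, exchange it for an unused vertex. If $Q$ now has an end outside $\{v,w\}$, join that end to $u$ by (F2).

Otherwise the ends of $Q$ are $v$ and $w$. If $P$ has one vertex, exchange it for an unused vertex. Now $P$ has an end outside $\{u,v,w\}$. Join that end to $w$ by (F2). ∎

Builder may therefore *set aside* a strong piece. We call the pieces not set aside *active*. To *finish*, he only needs to reach one active piece, since Lemma 1 then attaches the others one at a time at no cost.

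We will use the following observation.

> $(*)$ If an edge drawn from a marked vertex to an end of a clean piece is coloured red, then that piece becomes strong.

**Lemma 2.** *Suppose that the active pieces are a piece $H$ and $k$ clean pieces.*

*(a) If $H$ has a marked end, Builder can finish at cost at most $k$.*

*(b) If $H$ is a link and $k\ge2$, Builder can finish at cost at most $k-1$.*

*Proof.* (a) We use induction on $k$, the case $k=0$ being trivial. Let $x$ be a marked end of $H$, let $y$ be its other end, and let $u$ be an end of a clean piece $Q$. Draw $yu$.

- If $yu$ is blue, the merged piece has the marked end $x$.
- If $yu$ is red and $y$ was already marked, set $Q$ aside by $(*)$.
- If $yu$ is red and $y$ was not marked, then $yu$ is disjoint from all earlier red edges. Force $xu$ by (F1). The merged piece has the marked end $y$.

In each case we have reduced $k$ by one at cost at most $1$.

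(b) If $k=2$, draw an edge $pq$ between ends of the two clean pieces. If it is blue, apply (a) with one clean piece. If it is red, it is disjoint from all earlier red edges, so (F1) lets Builder join $p$ to one end of $H$ and $q$ to the other.

If $k\ge3$, draw an edge from an end of $H$ to an end of a clean piece $Q$. If it is blue, apply (a) with $k-1$ clean pieces. If it is red, set $Q$ aside by $(*)$ and use induction. ∎

## 3. The upper bound

Call a clean piece a *single* if it has one vertex, and *long* otherwise. Let $s$ be the number of singles and $m$ the number of long pieces. Initially $(m,s)=(0,n)$. Builder plays a sequence of moves, and between moves the following holds:

> The active pieces are $s$ singles, $m\le4$ long pieces, and at most one link.

### The three moves

Each move has cost $0$, $1$ or $2$. A move of positive cost produces a new link. A move of cost $2$ also produces a piece $T$ whose ends are both strong.

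**Grow.** Take a long piece with an end $u$. Extend it at the other end, one single at a time, for as long as the edges are blue. If the singles run out, the move ends at cost $0$. Otherwise a red edge $vz$ appears, from the current end $v\ne u$ to a single $z$. Draw $zu$.

- If $zu$ is blue, then $zu\cdots v$ is a link (cost $1$).
- If $zu$ is red, then $z$ is a link and $T=u\cdots v$ (cost $2$).

**Edge.** Draw an edge $yz$ between two singles. If it is blue, it is a new long piece (cost $0$). If it is red, take a long piece $u\cdots v$ and draw $yu$ and $vz$. These cannot both be red, since $uyzv$ would be a red $P_4$.

- If both are blue, then $yu\cdots vz$ is a link (cost $1$).
- If one is red, say $vz$, then $z$ is a link and $T=yu\cdots v$ (cost $2$).

**Star.** Take four singles $z,a,b,c$, and draw $za$ and $zb$.

- If both are blue, apply Grow to the long piece $azb$, as part of the same move.
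- If both are red, force $ac$ and $bc$ by (F2). Then $z$ is a link and $T=acb$ (cost $2$).
- Otherwise, say $za$ is blue and $zb$ is red. Draw $zc$.
  - If $zc$ is blue, then $b$ is a link and $azc$ is a new long piece (cost $1$).
  - If $zc$ is red, force $ba$ by (F2). Then $zab$ is a link and $T=c$ (cost $2$).

Every move ends with two tidying steps, which cost nothing.

1. Suppose the move produced $T$. If a clean piece remains, choose one, long if possible, and join it to an end of $T$ by (F2). In either case the piece containing $T$ still has a strong end. Set it aside.
2. If there are now two active links, merge them into one link by (F1). This is possible because the red edges of this move join vertices that were unmarked before the move, so they are disjoint from all earlier red edges.

### The strategy

As long as $s\ge2$ and $m+s\ge4$, Builder plays

- **Star** if $m\le1$ and $s\ge4$;
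- **Edge** if $m\in\{2,3\}$ or $(m,s)=(1,3)$;
- **Grow** if $m=4$.

These cases are exhaustive, and in each the pieces needed for the move exist. Clean pieces not used in a move stay clean. Star and Edge increase $m$ by at most one, and Grow does not increase it, so $m\le4$ throughout. Each move decreases $s$, so the sequence of moves ends.

Since $n\ge4$, the first move is Star. If it costs $0$, it has grown a blue path through all $n$ vertices, and Builder has won. We may therefore assume that there is an active link after the first move, and hence after every move. When the moves end, Builder finishes by Lemma 2.

### The cost

Define the *weight* of a position to be $W=2s+f(m)$, where
$$f(0)=0,\quad f(1)=3,\quad f(2)=6,\quad f(3)=10,\quad f(4)=14 .$$
Thus each single weighs $2$, the first two long pieces weigh $3$ each, and the next two weigh $4$ each. Initially $W=2n$, and always $W\ge2(m+s)$.

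**Claim.** *A move of cost $j$, including its tidying steps, decreases $\lceil W/5\rceil$ by at least $j$.*

*Proof.* Before the move we have $W\ge8$, so $\lceil W/5\rceil\ge2\ge j$. This proves the claim if the move leaves no clean piece, since then $W=0$ afterwards. In particular it covers an Edge move of cost $2$ from $(m,s)=(1,3)$.

In all other cases, a move of cost $2$ does use up a clean piece in tidying step 1. We show that $W$ drops by at least the following amounts.

| Move | $j=0$ | $j=1$ | $j=2$ |
|---|---|---|---|
| Star | $6-3$ | $8-3$ | $8+2$ |
| Edge | $4-4$ | $4+3$ | $4+3+3$ |
| Grow | $2$ | $2+4$ | $2+4+4$ |

- Star uses at least three singles, and at least four if $j\ge1$. If $j\le1$, it creates at most one long piece, which weighs $3$ because $m\le1$ before the move. If $j=2$, it leaves no new long piece, and tidying uses one further clean piece.
- Edge uses two singles. If $j=0$, it creates one long piece. Otherwise it uses $j$ long pieces, counting the one used in tidying.
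- Grow uses at least one single and reduces $m$ from $4$ to $4-j$.

Every entry of the table is at least $5j$, which proves the claim. ∎

Now let $W$ be the weight when the moves end. By the Claim, the cost so far is at most $\lceil2n/5\rceil-\lceil W/5\rceil$. It remains to check that Lemma 2 finishes at cost at most $\lceil W/5\rceil$. Put $k=m+s$. Since the moves have ended, $k\le3$ or $s\le1$.

- For $k=0,1,2,3$, Lemma 2 costs at most $0,1,1,2$ respectively. This equals $\lceil2k/5\rceil$, which is at most $\lceil W/5\rceil$.
- Otherwise $(m,s)$ is $(3,1)$, $(4,0)$ or $(4,1)$, with $W=12$, $14$ or $16$. Lemma 2 costs at most $3$, $3$ or $4$ respectively, which equals $\lceil W/5\rceil$.

The total cost is therefore at most $\lceil2n/5\rceil$, and
$$\tilde r(P_4,P_n)\le n-1+\lceil2n/5\rceil .$$

## 4. The lower bound

This argument is due to Cyman, Dzido, Lapinskas and Lo [2]. Painter colours each edge red unless that would create a red $P_4$ or a red cycle. The red graph is then a disjoint union of stars, and Builder can win only with a blue $P_n$.

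Suppose he has done so, and let $r$ be the number of red edges. Let $X$ be the set of leaves of red stars with at least two edges, and let $Y$ be the set of all other vertices on red edges. The first edge is red, so $Y\neq\emptyset$.

Every blue edge meets $X$ or lies inside $Y$. This is clear if both its ends are in $X\cup Y$. If instead $uv$ is blue and $u$ lies on no red edge, then Painter's rule implies that $v$ is an end of a red $P_3$, so $v\in X$.

The blue $P_n$ has at most $2|X|$ edges meeting $X$ and at most $|Y|-1$ edges inside $Y$. Hence $n\le2|X|+|Y|$. A red star with $t$ edges contributes $2$ to the right-hand side if $t=1$, and $2t+1$ if $t\ge2$. In both cases it contributes at most $5t/2$. Thus $n\le5r/2$, and the game has lasted at least
$$n-1+r\ \ge\ n-1+\lceil2n/5\rceil$$
rounds. This completes the proof of the Theorem. ∎
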